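\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,bbm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\renewcommand{\d}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\id}{\mathbbm{1}}
\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\ah}{\hat a}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sg}{\mathsf g}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

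\title{The north arctic curve of the restricted Aztec diamond\\ and its fluctuations for cuts of arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
We study uniform domino tilings of the Aztec diamond of size $n$ from which everything above height $r$ has been removed.
Ferrari and Vet\H o found the scaling limit of the top line when $r=n/\sqrt2+\O(n^{1/3})$.
We treat every sequence $r\to\infty$ in or below this window, and we prove locally uniform convergence of all lines.
In the window, the limit at the centre is the hard-edge tacnode ensemble.
Below it, the lines are pressed against the cut along a segment and leave it along an explicit arctic curve.
The limits are the odd sine ensemble or its lattice version on the segment, the hard-edge Pearcey ensemble at its endpoints, and the Airy line ensemble on the curve.
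The proof uses an exact correlation kernel built from orthogonal polynomials and an electrostatic comparison of their zeros with Jacobi zeros.
\end{abstract}

\section{Introduction and main results}

A uniformly chosen domino tiling of a large Aztec diamond~\cite{EKLP} is frozen outside the inscribed circle~\cite{JPS}, and the boundary of the frozen region at the top has Airy$_2$ fluctuations~\cite{Jo}.
Ferrari and Vet\H o~\cite{FV21} removed the part of the diamond above the horizontal line at height
\begin{equation}\label{defR}
r=n/\sqrt2+2^{-5/6}Rn^{1/3}.
\end{equation}
For fixed $R$ they proved that the finite dimensional distributions and the barrier probabilities of the top line converge to those of the hard-edge tacnode process of~\cite{FV17}.
Their proof conditions the unrestricted model on an event whose probability tends to $F_{\rm GOE}(2^{2/3}R)$, so it does not apply when $R\to-\infty$ with $n$.

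For a cut of macroscopic depth, Colomo and Pronko~\cite{CP} computed the free energy and found a third-order phase transition at $r=n/\sqrt2$.
Counting formulas for other reduced diamonds are given in~\cite{CC}.
Claeys and Gideonse~\cite{CG} characterize the kernel on a general reduced domain by a Riemann--Hilbert problem whose size grows with the number of removed segments.
We know of no fluctuation result for horizontal cuts below the window \eqref{defR}.

In this paper $R$ may depend on $n$ in any way, as long as $r\to\infty$ and $R$ is bounded from above.
We find the scaling limits along the boundary of the north polar region, for all lines jointly and in the locally uniform topology.
The continuous limits are known from other models.
The hard-edge Pearcey process appears in~\cite{BK,KMW,DV,Ce}, and Liechty and Wang~\cite{LW} obtained both hard-edge Pearcey and hard-edge tacnode limits for Brownian bridges between walls.
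Uniform convergence to the Airy line ensemble in models without a wall is the subject of~\cite{CH,DNV}.

\subsubsection*{The restricted model}
The Aztec diamond is the union of the unit lattice squares contained in $\{|x|+|y|\le n+1\}$.
We tile its intersection with $\{y\le r\}$ uniformly at random, where $1\le r<n$ is an integer.
Colour the squares as a checkerboard so that the rows of the upper half start with a white square.
On each domino, join the midpoint of the left side of its black square to the midpoint of the right side of its white square, unless the two points coincide.
This produces the non-intersecting lines of~\cite{Jo,FV21}.
We write the height of the $j$th line from the top as $r-\frac12-H_j(x)$.
Thus $0\le H_1<H_2<\cdots$ are the depths of the lines below the cut, and $H_1$ describes the boundary of the north polar region.

\subsubsection*{The main results}
Throughout, $r=r_n\to\infty$, and $R_n$ is defined by \eqref{defR}.
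Given a base point $(x_0,h_0)$, a slope $\sigma\in[0,1)$ and a scale $\kappa$, all depending on $n$, we put
\begin{equation}\label{resc}
\cL^n_j(t)=\frac{h_0+\sigma\tau t-H_j(x_0+\tau t)}\kappa,\qquad \tau=\frac{2\kappa^2}{\mathcal D(\sigma)},\qquad \mathcal D(\sigma)=(1-\sigma^2)\sqrt{\frac{1+\sigma^2}2}.
\end{equation}
By symmetry we only consider $x_0\ge0$.
We say that \emph{the lines converge to the ensemble with kernel} $\cK-\cT$ if two things hold.
First, for each $j$, $(\cL_1^n,\dots,\cL^n_j)$ converges in distribution, uniformly on compact time intervals, to continuous real valued processes $(\cL_1,\dots,\cL_j)$.
Second, on any finite set of times the points $(t,\cL_j(t))$ form a determinantal process with kernel $\cK-\cT$.

Let $\varphi_t(u)=e^{-u^2/4t}/\sqrt{4\pi t}$ and $\Ai^{(t)}(u)=e^{2t^3/3+tu}\Ai(t^2+u)$.
The first three theorems concern the vicinity of the cut.
In them $h_0=\sigma=0$, the space variables $u,u'$ are non-positive, and
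\[\cT(t,u;t',u')=\id_{t<t'}\big(\varphi_{t'-t}(u-u')-\varphi_{t'-t}(u+u')\big).\]

\begin{theorem}\label{thm:tac}
Let $R_n\to R\in\R$, $x_0=0$ and $\kappa=2^{-5/6}n^{1/3}$.
Then the lines converge to the hard-edge tacnode ensemble, for which
\[\cK(t,u;t',u')=\big\langle\Psi_{t,u},(\id-K_0)^{-1}\Psi_{-t',u'}\big\rangle_{L^2(\R_+)}\]
with $\Psi_{t,u}(\xi)=\Ai^{(-t)}(R+\xi+u)-\Ai^{(-t)}(R+\xi-u)$ and $K_0(\xi,\xi')=2^{-1/3}\Ai(2^{-1/3}(2R+\xi+\xi'))$.
\end{theorem}

Here $\cK-\cT$ is the kernel $K^{\rm ext}$ of~\cite{FV21}.
For deeper cuts we define
\begin{equation}\label{xstar}
x_*^2=(n-\sqrt2\,r)\Big(n-\frac r{\sqrt2}\Big),\qquad\kappa_*=\Big(\frac{nr}{128\,x_*}\Big)^{1/4}.
\end{equation}
The lines are pressed against the cut on $[-x_*,x_*]$.

\begin{theorem}\label{thm:sine}
Let $R_n\to-\infty$ and $(x_*-x_0)/\kappa_*^2\to+\infty$.
Define $\theta_0\in(0,\pi)$ and $\kappa$ by
\[2\cos\theta_0=s_*^{-1/2}-s_*^{1/2},\qquad s_*=(3+2\sqrt2)\frac{(n-r)^2-x_0^2}{(n+r)^2-x_0^2},\qquad\kappa=\frac1{\theta_0}.\]
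\begin{enumerate}
\item[(i)] If $\theta_0\to0$, then the lines converge to the odd sine ensemble, for which
\[\cK(t,u;t',u')=\frac2\pi\int_0^1e^{(t-t')w^2}\sin(uw)\sin(u'w)\,\d w.\]
\item[(ii)] If $\theta_0\to\theta_\infty>0$ and $x_0+n-r$ is an odd integer, then $(H_j(x_0+x))_{j\ge1,x\in\Z}$ converges in finite dimensional distributions to the ordered points of the determinantal process on $\Z\times\Z_{\ge0}$ whose kernel at $(x,h;x',h')$ is
\[\frac4\pi\Big(\int_0^{\theta_\infty}-\id_{x<x'}\int_0^\pi\Big)\frac{\lambda^{x-x'+2-\iota-\iota'}}{1+\lambda^2}\sin((h+1)\theta)\sin((h'+1)\theta)\,\d\theta.\]
Here $\lambda=\sqrt{1+\cos^2\theta}-\cos\theta$, and $\iota,\iota'\in\{0,1\}$ are the parities of $x+h$ and $x'+h'$.
\end{enumerate}
\end{theorem}

For instance, at $x_0=0$ and for $1\ll-R_n\ll n^{2/3}$ one has $\kappa\sim2^{-4/3}n^{1/3}|R_n|^{-1/2}$.

\begin{theorem}\label{thm:pearcey}
Let $R_n\to-\infty$, $x_0=x_*$ and $\kappa=\kappa_*$.
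Then the lines converge to the hard-edge Pearcey ensemble, for which
\[\cK(t,u;t',u')=\frac1{\pi^2i}\int_0^\infty\d w\int_{-1+i\R}\d z\,\frac{e^{z^2+tz}}{e^{w^4+t'w^2}}\,\frac{\sin(u\sqrt z)}{\sqrt z}\,\frac{w\sin(u'w)}{w^2-z}.\]
\end{theorem}

Beyond $x_*$ the lines follow the envelope of the straight lines $x=\Xi(\phi)+h\cot\phi$, that is, the curve $(\mathfrak x,\mathfrak h)$ given by
\begin{equation}\label{curve}
\Xi(\phi)=\sqrt{x_*^2+\frac{nr}{\sqrt2}\tan^2\frac\phi2},\qquad\mathfrak x=\Xi+\Xi'\sin\phi\cos\phi,\qquad\mathfrak h=\Xi'\sin^2\phi.
\end{equation}
For $r<n/\sqrt2$ it leaves the cut at $\phi=0$ and touches the side of the diamond at $\phi=\pi/4$.
For $x_*=0$ it is an arc of the arctic circle.
The next theorem also allows $x_*^2<0$.

\begin{theorem}\label{thm:airy}
Let $\sup_nR_n<\infty$ and let $\phi=\phi_n>0$ satisfy
\begin{equation}\label{airycond}
\limsup_{n\to\infty}\phi<\frac\pi4,\qquad\frac{r\phi^4}{\phi+|x_*|/n}\to\infty.
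\end{equation}
Put $(x_0,h_0)=(\mathfrak x(\phi),\mathfrak h(\phi))$, $\sigma=\tan\phi$ and $\kappa^3=\frac12\mathcal D(\sigma)^2\mathfrak x'(\phi)\cos^2\phi$.
Then the lines converge to the parabolic Airy line ensemble, for which $\cT=\id_{t<t'}\varphi_{t'-t}(u-u')$ and
\[\cK(t,u;t',u')=\int_0^\infty\Ai^{(-t)}(u+\xi)\Ai^{(t')}(u'+\xi)\,\d\xi.\]
\end{theorem}

\begin{remark}
There is no gap between these regimes.
If $R_n\to-\infty$, then $\mathfrak x(\phi)-x_*\asymp r\phi^2/(\phi+x_*/n)$, so the second condition in \eqref{airycond} is equivalent to $(x_0-x_*)/\kappa_*^2\to+\infty$.
If $R_n$ is bounded, it covers all $x_0\gg n^{2/3}$.
If $R_n\to+\infty$, then by~\cite{FV21} an unrestricted tiling respects the cut with probability tending to one, and the cut has no effect.
We do not treat the points $\phi=\pi/4$ where the curve touches the sides of the diamond, nor the other three polar regions.
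\end{remark}

\subsubsection*{The method}
Instead of conditioning, we solve the restricted model exactly. Let
\[m=n-r+1,\qquad k=n+r,\qquad q=\sqrt2-1,\qquad a=q^2,\qquad b=q^{-2}.\]
For a variable $s$ we write $\lambda=\sqrt s$ and $2\cos\theta=\lambda^{-1}-\lambda$, so that $s\in[a,b]$ corresponds to $\theta\in[0,\pi]$. Define
\begin{equation}\label{defmu}
U_h=\frac{\sin((h+1)\theta)}{\sin\theta},\qquad\d\mu=\frac{\sqrt{(s-a)(b-s)}}{2\pi s}\,\d s=\frac4\pi\,\frac s{1+s}\sin^2\theta\,\d\theta.
\end{equation}
Then $\lambda^hU_h$ is a polynomial of degree $h$ in $s$.
Let $\langle f,g\rangle=\int_a^bfg\,\d\mu$, and let $\Pi$ be the orthogonal projection of $L^2(\mu)$ onto the span of $\lambda^ms^j$, $0\le j<r$.

A \emph{site} is a pair of integers $p=(x,h)$ with $h\ge0$, $|x|<m+h$ and $|x|+h<k$.
It stands for the midpoint $(x,r-\frac12-h)$ of an interior vertical edge, and it is \emph{occupied} if a line passes through it.
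Let $\iota\in\{0,1\}$ be the parity of $x+h+m$, and set
\[g_p=\lambda^{x-\iota}U_h,\qquad f_p=\lambda^{-x-\iota}U_h.\]

\begin{theorem}\label{thm:kernel}
For all $n$ and $r$, the occupied sites form a determinantal process with kernel $D-T$, where
\[D(p,p')=\langle g_p,(\id-\Pi)f_{p'}\rangle,\qquad T(p,p')=\id_{x<x'}\langle g_p,f_{p'}\rangle.\]
\end{theorem}

The proof uses Schr\"oder paths and their Hankel determinants as in~\cite{EF}; see~\cite{DK} for other tiling kernels built from orthogonal polynomials.
For Theorem~\ref{thm:tac} we rewrite $D$ by an identity in the spirit of~\cite{BO}.
For the other theorems we reduce $D$ to a double integral that involves a single orthogonal polynomial, and we locate its zeros by Ismail's electrostatic equations~\cite{Is}.

\subsubsection*{Outline}
Section~\ref{s:rep} proves Theorem~\ref{thm:kernel} and Section~\ref{s:zeros} locates the zeros.
Section~\ref{s:state} states the kernel asymptotics and deduces finite dimensional convergence.
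Section~\ref{s:unif} completes the proofs of Theorems~\ref{thm:tac}--\ref{thm:airy}.
The asymptotics are proved in Section~\ref{s:proofs}.
The letters $c,C$ denote positive constants independent of $n$, and all estimates are for large $n$.

\section{Orthogonal polynomial representation}\label{s:rep}

A \emph{Schr\"oder path} has steps $(1,\pm1)$ and $(2,0)$ and stays in $\{h\ge0\}$.

\begin{lemma}\label{lem:paths}
For $l\equiv h+h'\pmod2$ let $I_l=\langle\lambda^lU_h,U_{h'}\rangle$.
Then $(-1)^lI_l=I_{-l-2}$.
If $l\ge-1-|h-h'|$, this is the number of Schr\"oder paths from $(0,h)$ to $(l,h')$.
\end{lemma}

\begin{proof}
The map $\theta\mapsto\pi-\theta$ sends $\lambda$ to $1/\lambda$ and $U_h$ to $(-1)^hU_h$. Hence
\[I_l=\frac2\pi\int_0^\pi\frac{\lambda^{l+1}+(-1)^l\lambda^{-l-1}}{\lambda+\lambda^{-1}}\sin((h+1)\theta)\sin((h'+1)\theta)\,\d\theta.\]
This gives the symmetry, $I_{-1}=0$ and $I_0=\delta_{h,h'}$.
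Since $\lambda^2U_{h'}=U_{h'}-\lambda(U_{h'-1}+U_{h'+1})$ and $U_{-1}=0$, the numbers $(-1)^lI_l$ satisfy the recursion of the path counts.
This settles $l\ge-1$.
In the remaining cases $0\le-l-2<|h-h'|$, so $I_{-l-2}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Exchange the two colours in the definition of the lines.
This gives the usual bijection (cf.~\cite{EF,Jo}) between tilings and families of $r$ non-intersecting Schr\"oder paths from $A_j=(-m-j,j)$ to $B_j=(m+j,j)$, $0\le j<r$.
We call them dual paths.
They stay in the domain automatically, because their slopes are at most one.
A site on the boundary of a domino lies on a dual path if $\iota=0$ and on a line if $\iota=1$.
For a site in the interior of a domino it is the other way round.
So the occupied sites are exactly those not visited by dual paths.

Regard the midpoints of the flat steps as vertices too.
Let $G(p,p')$ count the dual paths of positive length from $p$ to $p'$, and let $\mathcal M_{ij}=G(A_i,B_j)$.
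If site $p$ gets the weight $1+z_p$ and $z=\operatorname{diag}(z_p)$, then $\mathcal M$ becomes $\mathcal M+G(A,\cdot)(\id-zG)^{-1}zG(\cdot,B)$.
As $\det(\id-zG)=1$, the Lindstr\"om--Gessel--Viennot lemma gives
\[\E\prod_{p\text{ visited}}(1+z_p)=\det(\id+zK^*),\qquad K^*=G(\cdot,B)\mathcal M^{-1}G(A,\cdot)-G.\]
A dual path through $p$ passes through $(x\pm\iota,h)$.
Put $\psi_j=\lambda^{m+j}U_j$.
By Lemma~\ref{lem:paths} and $|x|+\iota\le m+h$, after conjugation by $(-1)^h$ we have
\begin{gather*}
\mathcal M_{ij}=\langle\psi_i,\psi_j\rangle,\qquad G(A_i,p')=\langle\psi_i,g_{p'}\rangle,\qquad G(p,B_j)=\langle f_p,\psi_j\rangle,\\
\delta_{p,p'}+G(p,p')=\id_{x\le x'}\langle f_p,g_{p'}\rangle.
\end{gather*}
The $\psi_j$ span the range of $\Pi$.
Therefore the kernel $\id-K^*$ of the complementary process equals $\id_{x\le x'}\langle f_p,g_{p'}\rangle-\langle f_p,\Pi g_{p'}\rangle$, which is the transpose of $D-T$.
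\end{proof}

Let $P$ be the monic orthogonal polynomial of degree $r$ for $s^m\d\mu$, with zeros $t_1<\dots<t_r$ in $(a,b)$.
Set $\sP=\lambda^mP$, $L_j=\sP/(\cdot-t_j)$ and $e_z=\sP/(z-\cdot)$.
The next two lemmas allow us to estimate $D$ in terms of $\sP$ alone.

\begin{lemma}\label{lem:interp}
Let $Q$ divide $P$ and put $\sQ=\lambda^mQ$.
Suppose that $\lambda^{-m}g$ is a Laurent polynomial in $s$ of degree less than $\deg Q$.
For $0<\varrho<t_1$ let
\begin{equation}\label{gcirc}
g^\circ(s)=\frac1{2\pi i}\oint_{|z|=\varrho}\frac{\sQ(s)}{\sQ(z)}\,\frac{g(z)}{s-z}\,\d z.
\end{equation}
Then $g-g\id_{s<\varrho}-g^\circ$ is in the range of $\Pi$.
This applies to $g=g_p$ and $Q=P$ for every site $p$.
\end{lemma}

\begin{proof}
The integrand is $\O(z^{-2})$ at infinity, so we sum the residues outside the circle.
The pole $z=s$ contributes $g(s)\id_{s>\varrho}$, and a zero $t_j$ of $Q$ contributes a multiple of $\sQ(s)/(s-t_j)$.
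The degree of $\lambda^{-m}g_p$ is $(x+h-m-\iota)/2<r$.
\end{proof}

\begin{lemma}\label{lem:proj}
Let $\Im z_0>0$ and $\sP^*(s)=\max\{|\sP(s)|,\max_j|z_0-t_j||L_j(s)|\}$.
For every $\psi$ in the range of $\Pi$ and every complex $s$,
\[|\psi(s)|\le\frac{\|\psi\|}{\|e_{z_0}\|\Im z_0}\,\sP^*(s).\]
\end{lemma}

\begin{proof}
The $L_j$ form an orthogonal basis of the range.
By Cauchy--Schwarz, $|\psi(s)|^2\le\|\psi\|^2\sP^*(s)^2\Sigma$ with $\Sigma=\sum_j\|L_j\|^{-2}|z_0-t_j|^{-2}$.
Let $\mathcal G=\langle\sP,e_{z_0}\rangle$.
Partial fractions and $\langle\sP,L_j\rangle=0$ give $\langle e_{z_0},L_j\rangle=\mathcal G/(z_0-t_j)$, so Bessel's inequality reads $|\mathcal G|^2\Sigma\le\|e_{z_0}\|^2$.
Finally, $|\mathcal G|\ge|\Im\mathcal G|=\|e_{z_0}\|^2\Im z_0$.
\end{proof}

Note that $|\sQ(s)|$ and $\sP^*(s)$ increase with $|\Im s|$.

\section{Location of the zeros}\label{s:zeros}

From now on $\sup_nR_n<\infty$. Define
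\[\ah=b\Big(\frac{n-r}k\Big)^2,\qquad S(s)=\sqrt{\frac{\ah-s}{b-s}},\qquad\d\nu=\frac k{2\pi t}\sqrt{\frac{t-\ah}{b-t}}\,\d t\quad\text{on }[\ah,b].\]
Since $kS(0)=n-r$, the Stieltjes transform of $\nu$ is $(kS(s)-n+r)/(2s)$.
Hence $\nu$ has mass $r$, and
\[\sg(s)=\int\log(t-s)\,\d\nu(t)+(n-r)\log\lambda\qquad\text{satisfies}\qquad\sg'(s)=\frac{kS(s)}{2s}.\]
In particular $\Re\sg$ is constant on $[\ah,b]$.
We have $b-\ah\asymp r/n$ and $k^2S(a)^2=x_*^2$.
Put $\ell=(b-\ah)r^{-2/3}$ and $I=[\ah-\ell,b]$.
Then $\nu([\ah,\ah+y])\asymp(y/\ell)^{3/2}$ for $0\le y\le b-\ah$.

\begin{proposition}\label{prop:zeros}
All $t_j$ lie in $I$, and $\sup_t\big|\#\{j:t_j\le t\}-\nu([0,t])\big|\le C$.
\end{proposition}

\begin{proof}
\emph{Step 1: Jacobi zeros.}
We first prove the statement for the zeros of the Jacobi polynomial $J_r$ of degree $r$ with weight $s^{n-r}\sqrt{b-s}$ on $[0,b]$.
By~\cite[(4.24.2)]{Sz}, $Y(\alpha)=\sin\alpha\,(\cos\alpha)^{m-1/2}J_r(b\cos^2\alpha)$ solves $Y''+\mathfrak qY=0$ on $(0,\pi/2)$, where
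\[\mathfrak q(\alpha)=(k+\tfrac32)^2-\big((n-r)^2-\tfrac14\big)/\cos^2\alpha.\]
Let $\alpha_*$ be the zero of $\mathfrak q$.
Then $b\cos^2\alpha_*=\ah-\O(1/n)$, which lies in $I$.
On $[\alpha_*,\pi/2)$ the function $|Y|$ is convex and tends to zero at $\pi/2$, so it has no zero there.

On $[0,\alpha_*]$ we have $\mathfrak q\asymp n^2\alpha_*(\alpha_*-\alpha)$, $|\mathfrak q'|\le Cn^2\alpha_*$ and $|\mathfrak q''|\le Cn^2$.
In the variable $X=\int\sqrt{\mathfrak q}\,\d\alpha$, the function $\mathfrak q^{1/4}Y$ solves an equation with potential $1+\chi$, where
\[|\chi|\,\d X\le C\big(|\mathfrak q''|\mathfrak q^{-3/2}+\mathfrak q'^2\mathfrak q^{-5/2}\big)\d\alpha\le Cn^{-1}\alpha_*^{-1/2}(\alpha_*-\alpha)^{-5/2}\d\alpha.\]
Its Pr\"ufer angle has derivative $1+\O(|\chi|)$.
So $Y$ has $\frac1\pi\int_0^\alpha\sqrt{\mathfrak q}+\O(1)$ zeros in $(0,\alpha)$ whenever $\alpha\le\alpha_*-\eta$, with $\eta=(n^2\alpha_*)^{-1/3}$.
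On the remaining interval $\mathfrak q\le C\eta^{-2}$, so by Sturm's theorem it contains $\O(1)$ zeros.
In the variable $t=b\cos^2\alpha$, the measure $\frac1\pi\sqrt{\mathfrak q}\,\d\alpha$ is $\nu$ with $k$ replaced by $k+\frac32$ and $\ah$ by $b\cos^2\alpha_*$.
It dominates $\nu$ and has mass $r+\O(1)$.
This proves the statement for $J_r$.

\emph{Step 2: equilibrium equations}, following~\cite{Is}.
The weight of $P$ is proportional to $w=s^{n-r}\sqrt{(s-a)(b-s)}$.
Write $w'/w=\sum_y\beta_y/(s-y)$ with $y\in\{0,a,b\}$, and put
\[\alpha_y=\beta_y\int_a^b\frac{P^2w}{s-y}\,\d s,\qquad A(t)=\sum_y\frac{\alpha_y}{t-y}.\]
We have $\sum\alpha_y=-2\int PP'w=0$ and $\alpha_0,\alpha_a>0$.
Hence $A(t)$ is a multiple of $(t-y_0)/(t(t-a)(t-b))$ for some $y_0\in(0,a)$.
Let $t=t_j$ and $p=P/(s-t)$.
By orthogonality, $\beta_y\int\frac{Ppw}{s-y}=-\frac{\alpha_y}{t-y}$.
Thus $\int(Ppw)'=0$ gives $\int p^2w=A(t)$.
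By Gauss quadrature $\int pp'w=A(t)p'(t)/p(t)$, so $\int(p^2w)'=0$ gives $2p'/p+w'/w-A'/A=0$ at $t$.
That is,
\begin{equation}\label{bethe}
\sum_{i\ne j}\frac2{t_j-t_i}+V(t_j)=0,\qquad V=V_0+\frac{3/2}{t-a}-\frac1{t-y_0},\qquad V_0=\frac mt+\frac{3/2}{t-b}.
\end{equation}
Note that $V_0<V<V_0+2/(t-a)$ on $(a,b)$ and that $V_0$ is decreasing.
For the Jacobi weight of Step 1, the zeros of any degree satisfy \eqref{bethe} with the field $V_0$, by the Jacobi differential equation.

\emph{Step 3: comparison.}
Suppose that increasing sequences $(y_j)$ and $(y'_j)$ of equal length satisfy \eqref{bethe} with fields $V_1$ and $V_2$.
If $y_j-y_j'$ is maximal at $j$, then $1/(y_j-y_i)\le1/(y_j'-y_i')$ for all $i\neq j$, and therefore
\begin{equation}\label{maxpr}
V_1(y_j)\ge V_2(y_j').
\end{equation}
Apply this to the zeros of $J_r$ and of $P$.
As $V_0<V$ and $V_0$ decreases, the maximum cannot be positive.
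So $t_j$ is at least the $j$th zero of $J_r$.

Next let $y_1<\dots<y_{r+i_0}$ be the zeros of $J_{r+i_0}$, with the same weight.
Since $R_n$ is bounded from above, Step 1 shows that the number of $y_i$ below $a$ is, for large $n$, bounded by a constant independent of $i_0$.
So we can fix $i_0$ with $y_{i_0}\ge a$.
The $r$ largest $y_i$ satisfy \eqref{bethe} with the field $V_0+\sum_{i\le i_0}2/(t-y_i)$, which is decreasing and exceeds $V$ on $(y_{i_0},b)$.
Now \eqref{maxpr} gives $t_j\le y_{j+i_0}$.
Step 1, applied to $J_r$ and $J_{r+i_0}$, finishes the proof.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $d_I(s)=\operatorname{dist}(s,I)$ and $\Lambda(s)=1+|s-\ah|/\ell$.
For $s,s'$ in a fixed compact subset of $\mathbb C\setminus\{0\}$,
\begin{align}
|\sP'(s)/\sP(s)-\sg'(s)|&\le C/d_I(s),\label{gr1}\\
\Big|\log\Big|\frac{\sP(s)}{\sP(s')}\Big|-\Re(\sg(s)-\sg(s'))\Big|&\le C\log\Big(2+\frac{\min(|s-s'|,|I|)}{\min(d_I(s),d_I(s'))}\Big),\label{gr2}\\
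|\Re\sg(s+i\eta)-\Re\sg(s)|&\le C\qquad\text{if }|\eta|\le\max\big(\ell\Lambda(s)^{-2},(b-\ah)r^{-2}\big).\label{gr3}
\end{align}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:zeros}, $|\sum_j\psi(t_j)-\int\psi\,\d\nu|\le C\int_I|\psi'|$ for smooth $\psi$.
The choices $\psi(t)=1/(s-t)$ and $\psi(t)=\log|(s-t)/(s'-t)|$ give the first two bounds.
For the third, integrate $|\sg'|\le Ck|s-\ah|^{1/2}|s-b|^{-1/2}$.
If $|s-\ah|\le(b-\ah)/2$, the result is at most $Ck\ell^{3/2}(b-\ah)^{-1/2}\le C$.
Otherwise $|\eta|\le C(b-\ah)r^{-2}$, and the result is at most $Ck\sqrt{(b-\ah)|\eta|}\le C$.
\end{proof}

\section{Asymptotic statements}\label{s:state}

We write $\vartheta=i\theta$ and $\cE=-\log\lambda=\operatorname{arsinh}(\cosh\vartheta)$.
One checks that $\cE''=\mathcal D(\cE')$.
Define $\vartheta_0\ge0$ by $\cE'(\vartheta_0)=\sigma$ and let $\lambda_0=e^{-\cE(\vartheta_0)}$.
For $\sigma=0$ this gives $\vartheta_0=0$ and $\lambda_0=q$.
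Put
\[E(p)=\lambda_0^{-x-\iota}e^{-h\vartheta_0},\qquad\varpi(p)=\frac{2\lambda_0^{2-2\iota}}{1+\lambda_0^2},\qquad\bar D(p,p')=\frac{E(p)}{E(p')}D(p,p'),\]
and define $\bar T$ in the same way.
The rescaled coordinates $(t,u)$ of a site are given by $x=x_0+\tau t$ and $h=h_0+\sigma\tau t-\kappa u$.
A \emph{window} is a set $\{|t|,|u|\le M\}$ with $M$ fixed.

\begin{proposition}\label{prop:conv}
In the settings of Theorems~\ref{thm:tac}, \ref{thm:sine}(i), \ref{thm:pearcey} and~\ref{thm:airy}, uniformly for $p,p'$ in a window,
\[\bar D(p,p')=\frac{\varpi(p)}\kappa\big(\cK(t,u;t',u')+o(1)\big).\]
The same holds for $\bar T$ and $\cT$ when $t'-t$ is bounded away from zero.
In the setting of Theorem~\ref{thm:sine}(ii), $D-T$ converges pointwise to the kernel given there.
\end{proposition}

\begin{proposition}\label{prop:tail}
In the setting of Theorem~\ref{thm:airy}, $D(p,p)\le C\kappa^{-1}e^{-cu}$ for all sites with $|t|\le M$ and $u\ge0$.
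\end{proposition}

\begin{lemma}\label{lem:fdd}
Theorems~\ref{thm:tac}--\ref{thm:airy} hold in the sense of finite dimensional distributions if the limits are allowed to be infinite.
In Theorems~\ref{thm:sine} and~\ref{thm:airy} the limits at a fixed time are finite.
\end{lemma}

\begin{proof}
Consider the numbers of occupied sites in finitely many bounded intervals at finitely many times.
Their generating function is a Fredholm series in $\bar D-\bar T$.
The mean of $\varpi$ over two vertically adjacent sites is one, so by Proposition~\ref{prop:conv} each term is a convergent Riemann sum (a finite sum in the lattice case).
Hadamard's inequality dominates the series.
The event $\{\cL^n_j(t)>u\}$ says that at least $j$ sites above $u$ are occupied.
Near the cut this involves a bounded interval, and in Theorem~\ref{thm:airy} Proposition~\ref{prop:tail} reduces it to one.

In Theorems~\ref{thm:sine} and~\ref{thm:airy} the limiting kernel at equal times is, up to conjugation, symmetric with infinite trace.
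Such a process has infinitely many points almost surely~\cite[Theorem 4]{So}.
\end{proof}

\section{Extension to uniform convergence}\label{s:unif}

Theorem~\ref{thm:sine}(ii) is contained in Lemma~\ref{lem:fdd}, so here $\kappa\to\infty$.
We show that a line is unlikely to reach the middle of a gap in a short time.
The proof uses a first-hitting decomposition, a device also used in~\cite{QR,FV21}.

\begin{lemma}\label{lem:box}
Let $\eps\in(0,1)$ and consider a box $[t_0,t_0+2\eps^3]\times[u_0-\eps,u_0+\eps]$ in a fixed window, not touching the cut.
Let $A_0$ be its leftmost column of sites, and let $A_1$ be the set of its other sites with $|u-u_0|\le1/\kappa$.
Then, with constants independent of $\eps$ and of the box,
\[\limsup_{n\to\infty}\P(A_0\text{ is empty and }A_1\text{ is not})\le Ce^{-c/\eps}.\]
\end{lemma}

\begin{proof}
A line can reach a site $(x,h)$ from $(x-1,h)$ and, if $\iota=1$, also from $(x-1,h\pm1)$.
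Call these its predecessors.
By Lemma~\ref{lem:paths}, $T(p,p')$ is the number of such walks from $p$ to $p'\ne p$ in $\{h\ge0\}$.
Since $\lambda^{-1}-\lambda=2\cosh\vartheta$, each of $f_p$ and $E(p)$ equals the sum of its values at the predecessors of $p$.

Consider the Markov chain that jumps from $p'$ to a predecessor $p''$ with probability $E(p'')/E(p')$ and is killed at $h=-1$.
Then $\bar T(p,p')$ is the probability that it visits $p\neq p'$ when started at $p'$, and $\bar D(p,\cdot)$ is harmonic.
Differentiating the identity for $E$ in $\vartheta_0$ shows that $\sigma(x+\iota)-h$ is a martingale.
Up to an additive constant it equals $\kappa u+\O(1)$.

Restrict all kernels to $A=A_0\cup A_1$.
Then $\det(\id+\bar T)=1$ and $(\id+\bar T)^{-1}=\id-\mathcal R$, where $\mathcal R(\cdot,p')$ is the distribution of the first return to $A$ from $p'$.
Hence
\[\P(A\text{ is empty})=\det(\id-N)_A,\qquad N=\bar D(\id-\mathcal R).\]
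For $p'\in A_0$ we have $N(p,p')=\bar D(p,p')=\O(1/\kappa)$, and so $\P(A_0\text{ is empty})=\det(\id-N)_{A_0}$.

Let $p'\in A_1$.
By optional stopping, $|N(p,p')|$ is at most $C/\kappa$ times the probability that the chain leaves the box through its top or bottom before returning to $A$.
To do so it must first reach $|u-u_0|\ge\eps/2$ without returning, which has probability at most $C/(\eps\kappa)$ by the maximal inequality.
It must then move by about $\eps\kappa/2$ within $2\eps^3\tau$ steps, which has probability at most $2e^{-c/\eps}$ by Azuma's inequality.
As $|A_1|\le C\eps^3\kappa^2$, we get $\sum_{p'\in A_1}\max_p|N(p,p')|\le Ce^{-c/\eps}$.
By Hadamard's inequality, the terms of the Fredholm series with an index in $A_1$ add up to at most $Ce^{-c/\eps}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:tac}--\ref{thm:airy}]
Fix a window.
The number $X$ of occupied sites in one of its columns satisfies $\E\,2^X\le C$ by Hadamard's inequality.
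Hence, with probability tending to one as $n\to\infty$ and then $\eps\to0$, we have $X\le\eps^{-1/2}$ at all times $t_0\in\eps^3\Z$, and the event of Lemma~\ref{lem:box} occurs for no box with $t_0\in\eps^3\Z$ and $u_0\in\eps\Z$.
In that case, for each $t_0$, every interval of length $C\sqrt\eps$ in the window contains a level $u_0$ that no line crosses during $[t_0,t_0+\eps^3]$.
This bounds the modulus of continuity of all lines inside the window.
So each $\cL^n_j$ is tight in $C(\R,[-\infty,\infty])$, and by Lemma~\ref{lem:fdd} the lines converge jointly in this space.

It remains to show that the limits are finite at all times.
In Theorem~\ref{thm:airy} this holds because the Airy line ensemble has a continuous real valued version~\cite{CH}.
In the other cases we first claim that, given $j$ and $\eps$, there are arbitrarily large $t$ and some $M$ such that
\begin{equation}\label{ends}
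\limsup_{n\to\infty}\P\big(H_j(x_0\pm\tau t)>M\kappa\big)\le\eps.
\end{equation}
For Theorem~\ref{thm:sine}(i) this follows from Lemma~\ref{lem:fdd}.
For Theorems~\ref{thm:tac} and~\ref{thm:pearcey} it holds with $M=t^3$ for all large $t$.
Otherwise it would fail along a subsequence with $t=t_n\to\infty$ arbitrarily slowly.
But then $|x_0\pm\tau t_n|$ is a base point of Theorem~\ref{thm:airy} or~\ref{thm:sine}(i), and Lemma~\ref{lem:fdd} shows that $H_j=\O(t_n^2\kappa)$ there in probability.

We pass from the two times $\pm t$ to the interval between them by resampling, as in~\cite{CH}, and by induction on $j$.
Suppose that $H_j$ at both ends and $H_{j-1}$ on the whole interval are at most $M\kappa$, where $H_0=-1$.
Given its ends and the other lines, $H_j$ is uniform on a set $\mathcal S_1$ of walks.
Let $\mathcal S_2$ be the set of walks that start and end at depth $M'\kappa+\O(1)$ and stay deeper than $M\kappa$, where $M'>M$.
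Walks cross only at sites.
So the pointwise minimum of a walk in $\mathcal S_1$ and a walk in $\mathcal S_2$ lies in $\mathcal S_1$, and their maximum lies in $\mathcal S_2$.
The inequality $|\mathcal A||\mathcal B|\le|\mathcal A\wedge\mathcal B||\mathcal A\vee\mathcal B|$ for subsets of a distributive lattice~\cite{AD} then shows that the uniform law on $\mathcal S_2$ stochastically dominates that on $\mathcal S_1$.

Without its flat steps, an unconstrained walk is a simple random walk bridge of length $\O(t\kappa^2)$.
By the reflection principle, for large $M'$ the constraint defining $\mathcal S_2$ has probability at least $1/2$, and the maximum is $\O(\kappa)$ in probability.
Together with \eqref{ends}, and since $\eps$ is arbitrary, this shows that $\min\cL_j^n$ is tight on compact intervals.
\end{proof}

\section{Proofs of asymptotics}\label{s:proofs}

We have $\log(\lambda/q)=\theta^2/(2\sqrt2)+\O(\theta^4)$ and $\log(\lambda/q)\ge c\theta^2$ on $[0,\pi]$.
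When $\sigma=0$, the statement about $\bar T$ therefore follows from \eqref{defmu} by substituting $\theta=w/\kappa$, because $\cT=\frac2\pi\int_0^\infty e^{(t-t')w^2}\sin(uw)\sin(u'w)\,\d w$ for $t<t'$.
Below $g=g_p$ and $f=f_{p'}$.

\begin{proof}[Proof of Proposition~\ref{prop:conv} for Theorem~\ref{thm:tac}]
Write $s=(\sqrt2-\zeta)(\sqrt2-\zeta^{-1})$ with $|\zeta|=1$, and let $B=(\sqrt2-\zeta)/(\sqrt2-\zeta^{-1})$.
The map
\[\mathcal Uf=(\zeta^{-1}-\zeta)(\sqrt2-\zeta)^{m-1}\lambda^{-m}f=\frac{\zeta^{-1}-\zeta}{\sqrt2-\zeta}B^{m/2}f\]
is an isometry from $L^2(\mu)$ into $L^2$ of the unit circle.
Its image is the fixed space of the self-adjoint involution $\mathcal J\psi(\zeta)=-B^{m-1}\psi(1/\zeta)$.
Since $(\sqrt2-\zeta)^{\pm1}$ is analytic in the closed disc, $f$ is in the range of $\Pi$ if and only if $\mathcal Uf$ is orthogonal to $\zeta^{-r-1-j}$ for all $j\ge0$.
So $\id-\Pi$ corresponds to the projection onto the closed span of the vectors $\frac12(\id+\mathcal J)\zeta^{-r-1-j}$.
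Their Gram matrix is $\frac12(\id-\mathcal H)$, and whenever it is invertible,
\begin{equation}\label{hankel}
D=2\langle\hat g,(\id-\mathcal H)^{-1}\hat f\rangle_{\ell^2},\qquad\mathcal H_{ij}=\oint\frac{\d\zeta}{2\pi i}\zeta^{2r+1+i+j}B^{m-1},\qquad\hat f_j=\oint\frac{\d\zeta}{2\pi i}\zeta^{r+j}\,\mathcal Uf.
\end{equation}

Let $\zeta=e^{-y}$ and $\Theta(y)=\log(\zeta^rB^{m/2})$.
This function is odd, and $\Theta'=\frac12(m/s-m-2r)$ with $s=3-2\sqrt2\cosh y$.
Put $y=\eps Z$ with $\eps=2^{1/3}qn^{-1/3}$.
For bounded $Z$,
\[\Theta\to\frac{Z^3}3-RZ,\qquad(\lambda/q)^x=e^{-tZ^2}+o(1),\qquad\frac{\zeta^{-1}-\zeta}{\sqrt2-\zeta}U_h=-\sqrt2\sinh(uZ)+o(1).\]
Integrate over $\Re Z=A$, $|\Im Z|\le\pi/\eps$.
There the last factor is bounded, $|\lambda/q|^{\pm x}\le e^{C|Z|^2}$, and
\[\Re\Theta=A\eps\,\Theta'(i\eps\Im Z)+\O(A^3)\le C_A-cA(\Im Z)^2.\]
For a large fixed $A$ we can use dominated convergence and $\Ai^{(t)}(u)=\frac1{2\pi i}\int e^{Z^3/3+tZ^2-uZ}\d Z$.
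With $\xi=\eps i$ and $\xi'=\eps j$ we get
\[\frac{\mathcal H_{ij}}\eps\to K_0(\xi,\xi'),\qquad\frac{\sqrt2\,\hat g_i}{\eps q^{x-\iota}}\to\Psi_{t,u}(\xi),\qquad\frac{\sqrt2\,\hat f_j}{\eps q^{-x'-\iota'}}\to\Psi_{-t',u'}(\xi'),\]
uniformly on windows and with the bounds $Ce^{-\xi-\xi'}$, $Ce^{-\xi}$ and $Ce^{-\xi'}$.
So the convergence holds in Hilbert--Schmidt norm and in $L^2$ respectively.
The operator $\id-K_0$ is invertible, because $\det(\id-K_0)=F_{\rm GOE}(2^{2/3}R)>0$, see~\cite{FS}.
Since $\eps\kappa=2q^2/(1+q^2)$, the claim follows from \eqref{hankel}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conv} for Theorems~\ref{thm:sine} and~\ref{thm:pearcey}]
We call these the sine case and the Pearcey case.

\emph{Step 1: scales.}
Let $\delta=\ah-a\asymp(x_*/n)^2$.
The assumptions $r\to\infty$ and $R_n\to-\infty$ give $r\delta^{3/2}\to\infty$ and $\ell=o(\delta)$.
For real $s<\ah$ define the decreasing function $\omega(s)$ by
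\[\omega(s)^{-2}=-kS'(s)=2\int\frac{t\,\d\nu(t)}{(t-s)^2}\asymp\frac r{(\ah-s)^{1/2}(b-s)^{3/2}}.\]
Then $\omega(a)\asymp\kappa_*^{-2}\asymp\delta^{1/4}r^{-1/2}=o(\delta)$.

We use two constants: an integer $J$, fixed after \eqref{poly}, and $L$, which is large depending on $J$.
Put $s_1=\ah-L\ell$.
For $a/2\le s\le s_1$ we have $(\ah-s)kS(s)\ge(\ah-s)^2\omega(s)^{-2}\ge cL^{3/2}$ with $c$ independent of $L$.
So Proposition~\ref{prop:zeros} and \eqref{gr1} give
\begin{equation}\label{basic}
\sum_{j>J}(t_j-s)^{-2}\ge c\,\omega(s)^{-2},\qquad|\sP|\text{ and }\sP^2\mu'\text{ increase on }[a,s_1],
\end{equation}
where $\mu'=\d\mu/\d s$ and $c$ is again independent of $L$.

In the sine case $kS(s_*)=x_0$, and we put $s_0=\min(s_*,\ah-4L\ell)$.
In the Pearcey case we put $s_0=a\exp(-1/(\sqrt2\kappa^2))$.
Let
\[\omega=\omega(s_0),\qquad d=\ah-s_0,\qquad\Delta=|s_0-a|\asymp\kappa^{-2},\qquad z_0=s_0+id.\]
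Then $c\ell\le\omega\le d$.
In the Pearcey case $\Delta\asymp\omega=o(d)$.
In the sine case $\omega\le\omega(a)=o(\Delta)$: this is clear if $\Delta\ge\delta/2$, and otherwise $(x_*-x_0)/\kappa_*^2\asymp\Delta/\omega(a)$.
In both cases $r\Delta^2\ge c\sqrt\delta$.
In a window, $|x-x_0|\le C/\Delta$ and $h+1\le C\Delta^{-1/2}$.
We divide $\sP$, $g$ and $f$ by $|\sP(s_0)|$, $s_0^{x/2}$ and $s_0^{-x'/2}$ respectively.

\emph{Step 2: the real line.}
We claim that
\begin{equation}\label{real}
(s/s_0)^{-x'/2}\,\sP^*(s)\le Ce^{-c|s-s_0|/\omega}\qquad\text{for }a\le s\le s_1.
\end{equation}
The logarithms of $|\sP|s^{-x'/2}$ and $|L_j|s^{-x'/2}$ are concave in $\log s$.
By \eqref{basic}, their second derivatives are at most $-c\omega^{-2}$ for $s\ge s_0-d/2$.
By \eqref{gr1}, their slopes at $s_0$ are $\frac12(kS(s_0)-x')+\O(1/d)=\O(1/\omega)$.
Here we use $0\le x_0\le kS(s_0)=\O(1/\ell)$ if $s_0=\ah-4L\ell$.
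This gives a Gaussian bound for $s\ge s_0-d/2$.
Smaller $s$ occur only in the sine case.
There the slopes at $s_0$ are at least $-C/d-o(1/\omega)$ with $C$ independent of $L$.
So at $s_0-d/2$ they exceed $c/\omega$, and concavity completes the proof of \eqref{real}.

Let $Q=P/\prod_{j\le J}(s-t_j)$.
There is $C_0$, independent of $J$ and $L$, such that
\begin{equation}\label{poly}
\sP^*(s)\le C\Lambda(s)^{C_0}\sP^*(s_1),\qquad|\sQ(s)|\le C\Lambda(s)^{C_0-J}|\sQ(s_1)|\qquad\text{for }a\le s\le b.
\end{equation}
Indeed, $t_j=\ah+\O(\ell)$ for $j\le J$.
For $s\le s_1$ use \eqref{basic}.
For $s>s_1$ move $s$ to $s+i\ell\Lambda(s)^{-2}$ and use \eqref{gr2}, \eqref{gr3} and the fact that $\Re\sg$ varies by $\O(1)$ on $[s_1,b]$.
We fix $J\ge2C_0+3$.

\emph{Step 3: circles.}
Let $|z|=\varrho\in\{s_0,s_1\}$ and $\xi=|z-\varrho|$.
For $t>0$ we have $|z-t|^2=(t-\varrho)^2+t\xi^2/\varrho$.
Therefore $|P(z)/P(\varrho)|^2$ and $|Q(z)/Q(\varrho)|^2$ are at least $\prod_{j>J}(1+\xi^2(t_j-\varrho)^{-2})$.
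We bound this product in two ways.
By \eqref{basic} and the concavity of the logarithm, it is at least
\[\big(1+4\xi^2/(\ah-\varrho)^2\big)^{c(\ah-\varrho)^2/\omega(\varrho)^2}\ge c\big(1+\xi/\omega(\varrho)\big)^{20}\]
for large $L$.
Also, at least $cr(\delta+\xi)^{3/2}$ zeros lie within $C(\delta+\xi)$ of $\varrho$.
So its logarithm is at least $cr\xi^2(\delta+\xi)^{-1/2}$, which is at least $c(\xi/\Delta)^{3/2}$ for $\xi\ge\Delta$.
On the other hand,
\[|U_h(z)|\le(h+1)e^{Ch\operatorname{dist}(z,[a,b])^{1/2}}\le C\Delta^{-1/2}e^{C\sqrt{\xi/\Delta}}.\]
The geometric mean of the two lower bounds gives
\begin{equation}\label{circle}
|U_h(z)|\,|Q(\varrho)/Q(z)|\le C\Delta^{-1/2}\big(1+\xi/\omega(\varrho)\big)^{-5},
\end{equation}
and the same holds with $P$ in place of $Q$.

\emph{Step 4: decomposition.}
Apply Lemma~\ref{lem:interp} to $g$ with the polynomial $P$ and $\varrho=s_0$.
Apply it to $f$ with $Q$ and $\varrho=s_1$, which is allowed because $\lambda^{-m}f$ has negative degree.
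Let $\id_0,\id_1$ be the indicators of $\{s<s_0\}$ and $\{s<s_1\}$, and put $\tilde g=g\id_0+g^\circ$ and $\tilde f=f\id_1+f^\circ$.
Then
\begin{equation}\label{five}
\langle g,(\id-\Pi)f\rangle=\langle f,g\id_0\rangle+\langle f\id_1,g^\circ\rangle+\langle f^\circ,g\id_0\rangle+\langle f^\circ,g^\circ\rangle-\langle\tilde f,\Pi\tilde g\rangle.
\end{equation}
By \eqref{circle} and \eqref{poly},
\begin{align}
|g^\circ(s)|&\le C\Delta^{-1/2}\,\sP^*(s)\log(2+\omega/|s-s_0|),\label{gb}\\
|f^\circ(s)|&\le C\Delta^{-1/2}(s_1/s_0)^{-x'/2}\Lambda(s)^{C_0-J}\log(2+\ell/|s-s_1|).\label{fb}
\end{align}
We also have $|U_h|\mu'\le C$, $\mu'\le C\sqrt{\delta\Lambda}$ and $\delta/\Delta\le Cd/\omega$.
So \eqref{real}, \eqref{poly} and \eqref{fb} give
\begin{equation}\label{fP}
|f|\id_1\sP^*\mu'\le Ce^{-c|s-s_0|/\omega},\qquad|f^\circ|\sP^*\mu'\le Ce^{-cd/\omega}\Lambda^{-2}\log(2+\ell/|s-s_1|).
\end{equation}

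Next we bound $\Pi\tilde g$.
Let $\mathcal B=\|e_{z_0}\|$.
Restricting this norm to $[s_0+d/2,s_0+3d/4]\subset[a,s_1]$ and using \eqref{basic}, we get $\sP^2\mu'\le Cd\mathcal B^2$ on $[a,s_0+d/2]$.
Splitting the integral at $s_0+d/2$ then gives $\|e_z\|^2\le C\mathcal B^2(1+d/\xi)$ for $|z|=s_0$.
Hence $\|g^\circ\|\le C\Delta^{-1/2}\mathcal B\sqrt{d\omega}$ by \eqref{circle}.

On $[a,s_0]$ we have $|g|\le C\Delta^{-1/2}$ and $\sP^*\le Ce^{-c|s-s_0|/\omega}$, because $x,x'\ge-C/\Delta$.
There we also have $\mu'(s)\le C\mu'(s_0)(1+|s-s_0|/d)$ with $\mu'(s_0)\le Cd\mathcal B^2$.
By duality and Lemma~\ref{lem:proj},
\[\|\Pi(g\id_0)\|\le\frac1{d\mathcal B}\int|g|\id_0\,\sP^*\,\d\mu\le C\Delta^{-1/2}\mathcal B\omega.\]
A second use of Lemma~\ref{lem:proj} yields
\begin{equation}\label{Pig}
|\Pi\tilde g(s)|\le C\Delta^{-1/2}\sqrt{\omega/d}\;\sP^*(s).
\end{equation}

\emph{Step 5: limits.}
By \eqref{gb}, \eqref{fP} and \eqref{Pig}, the second, fourth and fifth terms of \eqref{five} are at most $C\omega\Delta^{-1/2}$ times $1$, $e^{-cd/\omega}$ and $\sqrt{\omega/d}$ respectively.
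The third term is $\O(\ell\Delta^{-1/2})$ by \eqref{fb}, since $|g|\id_0\mu'\le C$, and $(s_1/s_0)^{-x'/2}\le C$ by \eqref{real} and \eqref{basic}.

In the sine case $\omega\Delta^{-1/2}=o(1/\kappa)$, so only the first term remains.
It equals $\int_a^{s_*}fg\,\d\mu+\O(\ell\Delta^{-1/2})$.
By \eqref{defmu} this gives the kernel in (ii) and, after substituting $\theta=w/\kappa$, the kernel in (i).

In the Pearcey case $\id_0=0$ on $[a,b]$ and $\omega=o(d)$, so only the second term remains.
Substitute $\theta=w/\kappa$, and write the variable on the circle as $a\exp(z/(\sqrt2\kappa^2))$ with $\Re z=-1$.
Since $kS(a)=x_*$ and $kS'(a)=-nrb/(16x_*)$, the bound \eqref{gr1} shows that for $|s-a|=\O(\omega)$
\[\log\big(\sP\lambda^{-x_*}\big)=\text{const}-\frac{nr}{16x_*}\log^2(\lambda/q)+o(1).\]
The middle term tends to $-w^4$ on the real line and equals $-z^2$ on the circle.
Dominated convergence, justified by \eqref{real} and \eqref{circle}, gives the kernel of Theorem~\ref{thm:pearcey}.
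\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conv} for Theorem~\ref{thm:airy} and of Proposition~\ref{prop:tail}]
\emph{Step 1: the phase function.}
The variable $v=\sqrt{(a-s)/(b-s)}$ maps the complement of $[a,b]$ onto $\{\Re v>0\}$.
With $\gamma^2=x_*^2/k^2$ and $\beta^2=1-\gamma^2\asymp r/n$,
\[s=b\frac{a^2-v^2}{1-v^2},\quad\vartheta=\operatorname{artanh}\frac va+\operatorname{artanh}v,\quad S=\sqrt{\gamma^2+\beta^2v^2},\quad\cE'(\vartheta)=\frac{2qv}{a-v^2}.\]
At $v=q\tan(\phi/2)$ we have $\cE'=\tan\phi$ and $kS=\Xi(\phi)$.
Let $v_0=q\tan(\phi_n/2)$, which stays away from $a$ by \eqref{airycond}.
The index $0$ now denotes values at $v_0$.

Put $\Phi=\sg+x_0\cE-h_0\vartheta$.
Then $\d\Phi/\d\cE=-W$ with $W=kS+\frac{h_0}2(\frac qv-\frac vq)-x_0$.
By \eqref{curve}, $W$ has a double zero at $v_0$.
Subtracting the tangents at $v_0$ from $S$ and from $1/v$ gives
\begin{equation}\label{WF}
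W=\frac{(v-v_0)^2}vF(v),\qquad F(v)=\frac{k\beta^2}{S_0}\Big(\frac{av_0}{a+v_0^2}+\frac{\gamma^2}{\gamma^2/v+S_0S/v+\beta^2v_0}\Big),
\end{equation}
and therefore
\begin{equation}\label{dPhi}
\frac{\d\Phi}{\d v}=-\frac{(1-a^2)(v-v_0)^2F(v)}{(a^2-v^2)(1-v^2)}.
\end{equation}
Differentiating \eqref{curve} gives $\mathfrak x'=\sin\phi\cos\phi\,\partial_\phi^2W>0$ at $\phi_n$.
Hence $\partial_\vartheta^3\Phi=-2\kappa^3$ at $\vartheta_0$.
Using $S_0\asymp|\gamma|+v_0$ and \eqref{airycond}, we find
\begin{gather*}
\kappa^3\asymp F(v_0)\asymp rv_0/S_0,\qquad h_0\asymp\kappa^3v_0^2,\qquad\kappa v_0\to\infty,\\
c\kappa^3\le r\le C\kappa^4,\qquad h_0+|n-r-x_0|\le Cr.
\end{gather*}

Let $\Re v\ge v_0/2$ and $\Im v\ge0$.
If $\gamma^2\ge0$, then $1/v$ and $S/v$ have arguments in $[-\arg v,0]$, and so
\begin{equation}\label{argF}
|F|\ge c\kappa^3,\qquad0\le\arg F\le\arg v.
\end{equation}
If $\gamma^2<0$, then $|\gamma|=\O(1/\kappa)=o(v_0)$.
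The last denominator in \eqref{WF} then has modulus of order $v_0$ and imaginary part $\O(|\gamma|^2\Im v/|v|^2)$.
So \eqref{argF} holds up to an error $o(\Im v/(\kappa|v|^2))$ in the argument, which is negligible compared with the margins in Step 2.
Since $W(a)=n-r+h_0-x_0$ and $W(1)=k-h_0-x_0$ are at least $c\kappa^3$, all lattice points of a window are sites.

\emph{Step 2: contours.}
Let $A$ be a large constant and $v_\pm=v_0\pm A/\kappa$.
Let $\Gamma$ be the line $\Re v=v_-$ and let $\Gamma'$ be the circle $|s|=\varrho:=s(v_+)$.
With $Y=1+\kappa\min(|v-v_0|,1)$ we claim that
\begin{equation}\label{descent}
\Re(\Phi-\Phi_0)\le C_A-cAY^2\ \text{ on }\Gamma,\qquad\Re(\Phi-\Phi_0)\ge cAY^2-C_A\ \text{ on }\Gamma',
\end{equation}
where $c$ does not depend on $A$.
For $|v-v_0|=\O(A/\kappa)$ this follows from \eqref{dPhi}.

On $\Gamma$ let $v=v_-+iy$ with $y\ge2A/\kappa$, and write $\arg(v-v_0)=\pi/2+\eps$.
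As $3a<1$, we have $-\arg(1-v)\le\arg(a+v)$.
So the argument of $1/((a^2-v^2)(1-v^2))$ lies between $0$ and $-\arg(a-v)$.
Both $\arg v$ and $-\arg(a-v)$ are at most $\pi/2-2\eps$, because $v_-$ and $a-v_-$ are much larger than $A/\kappa$.
By \eqref{dPhi} and \eqref{argF}, the argument of $\d\Phi/\d v$ lies in $[\eps,\pi-\eps]$.
Hence $\partial_y\Re\Phi\le-|\d\Phi/\d v|\sin\eps$.
This is negative, and it is at most $-cA\kappa^2y$ for $y\le1$.

On $\Gamma'$ let $s=\varrho e^{-i\alpha}$ with $0<\alpha<\pi$.
Then $v^2$ runs over the upper half of a circle with leftmost point $v_+^2$, so $\Re v\ge v_+$.
Let $\chi=\arg(v-v_0)\in[\arg v,\pi/2)$.
By \eqref{WF} and \eqref{argF}, $\arg W\in[\chi,2\chi]$, and thus
\[\partial_\alpha\Re\Phi=\tfrac12\Im W\ge c|W|\sin\chi\cos\chi\ge cA\kappa^2\,\Im v/|v|.\]
For $\alpha\le\pi/2$ we have $\Im v/|v|\asymp\alpha/(v_0^2+\alpha)$, whose integral is of order $\alpha^2/(v_0^2+\alpha)\asymp|v-v_+|^2$.
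For larger $\alpha$ we use monotonicity.
This proves \eqref{descent}.

We also have
\begin{equation}\label{theta}
\Re\vartheta\le\vartheta(v_-)\ \text{ on }\Gamma,\qquad\Re\vartheta\ge\vartheta(v_+)\ \text{ on }\Gamma'.
\end{equation}
The first bound follows from the formula for $\vartheta$, and the second from $\cosh\Re\vartheta\ge|\cosh\vartheta|=|1-s|/(2\sqrt\varrho)$.

\emph{Step 3: replacing $\sP$ by $e^{\sg}$.}
Take $z_0=s_0+iv_0^2$ in the definition of $\sP^*$.
On $\Gamma'$, and on $\Gamma$ for $|y|\le1$, we have $d_I(s)\ge cv_0^2$ and $|s-s_0|\le Cv_0^2Y^2$.
Here we use that $I$ can extend to the left of $a$ only by $\O(n^{-2/3})$, and only when $v_0\gg n^{-1/3}$.
By \eqref{gr2}, both $|\sP(s)/\sP(s_0)|$ and $\sP^*(s)/|\sP(s_0)|$ are there within a factor $CY^C$ of $e^{\Re(\sg-\sg_0)}$.
For bounded $Y$, \eqref{gr1} gives $\sP(s)/\sP(s_0)=e^{\sg-\sg_0+o(1)}$.

On the rest of $\Gamma$, move $s$ away from the real axis by $(b-\ah)r^{-2}$, to a point $\hat s$.
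The distances from $\hat s$ to the zeros differ from each other by factors at most $r^C$, and the same is true for $s_0$.
Hence
\[\sP^*(s)\le r^C|\sP(s_0)|\,|\lambda/\lambda_0|^m\max_{e\in\{1,1-1/r\}}|P(\hat s)/P(s_0)|^e.\]
Now apply \eqref{gr2} and \eqref{gr3}, together with $h_0+|n-r-x_0|\le Cr$ and $r\le CY^4$.
On the whole of $\Gamma$ we obtain
\begin{equation}\label{PGamma}
\frac{\sP^*(s)}{|\sP(s_0)|}\big|e^{x_0(\cE-\cE_0)-h_0(\vartheta-\vartheta_0)}\big|\le CY^Ce^{-cAY^2}.
\end{equation}

\emph{Step 4: limits.}
For $G$ analytic in a neighbourhood of the part of the $s$-plane enclosed by $\Gamma$, \eqref{defmu} and a shift from $\Re v=0$ give
\begin{equation}\label{shift}
\langle U_{h'},G\rangle=\frac2{\pi i}\int_\Gamma\frac s{1+s}\sinh\vartheta\;e^{-(h'+1)\vartheta}\,G\,\d\vartheta.
\end{equation}
By Lemma~\ref{lem:interp} with $Q=P$ and $\varrho<a$, we obtain $D(p,p')$ by taking $G=\lambda^{-x'-\iota'}(g^\circ-\Pi g^\circ)$.
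The contribution of $g^\circ$ is
\[\frac1{(2\pi i)^2}\int_\Gamma\d\vartheta(s)\oint_{\Gamma'}\frac{\d z}{s-z}\,\frac{2s}{1+s}\,\frac{\sinh\vartheta(s)}{\sinh\vartheta(z)}\,
\frac{\big(\sP\lambda^{-x'-\iota'}e^{-(h'+1)\vartheta}\big)(s)}{\big(\sP\lambda^{-x+\iota}e^{-(h+1)\vartheta}\big)(z)}\big(1-e^{-2(h+1)\vartheta(z)}\big).\]
On the contours $|s-z|\ge cv_0/\kappa$, and the ratio of hyperbolic sines is at most $CY$.
After the conjugation by $E$, passing from $(x_0,h_0)$ to $(x,h)$ adds
\[\tau t\big(\cE-\cE_0-\sigma(\vartheta-\vartheta_0)\big)+\kappa u(\vartheta-\vartheta_0)\]
to the phase.
In a window its real part is $\O(Y^2)$, uniformly in $A$.
So for large $A$, \eqref{descent} and Step 3 give a Gaussian majorant.
Put $\vartheta(z)=\vartheta_0+Z/\kappa$ and $\vartheta(s)=\vartheta_0+Z'/\kappa$.
Since $h\vartheta_0\to\infty$, the contribution of $g^\circ$ to $\kappa\bar D/\varpi(p)$ tends to
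\[\frac1{(2\pi i)^2}\iint_{\Re Z'<0<\Re Z}\frac{e^{Z^3/3-tZ^2-uZ}}{e^{Z'^3/3-t'Z'^2-u'Z'}}\frac{\d Z\,\d Z'}{Z-Z'}=\cK(t,u;t',u'),\]
with both contours oriented upwards.

For $z\in\Gamma'$ we have $\|e_z\|\le C\|e_{z_0}\|$, because $a-s_0\asymp v_0^2$.
Lemma~\ref{lem:proj} gives $|\Pi g^\circ(s)|\le Cv_0^{-2}\sP^*(s)\oint_{\Gamma'}|g/\sP||\d z|$.
By \eqref{PGamma}, the contribution of $\Pi g^\circ$ has the same majorant as that of $g^\circ$, with $v_0^{-2}$ in place of $\kappa/v_0$.
It is therefore smaller by the factor $1/(\kappa v_0)\to0$.
This proves the statement about $\bar D$.

For $p=p'$ and any $u\ge0$, \eqref{theta} shows that the majorant for $u=0$ gains the factor $e^{-\kappa u(\vartheta(v_+)-\vartheta(v_-))}\le e^{-cu}$.
This proves Proposition~\ref{prop:tail}.

Finally, for $x<x'$, \eqref{shift} on the line $\Re v=v_0$ gives
\[T(p,p')=\frac1{2\pi i}\int\frac{2s}{1+s}\lambda^{x-x'-\iota-\iota'}e^{(h-h')\vartheta}\big(1-e^{-2(h+1)\vartheta}\big)\d\vartheta.\]
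Up to a constant, $\cE-\sigma\vartheta=\frac{1+\sigma}2\log\frac{1-v}{a+v}+\frac{1-\sigma}2\log\frac{1+v}{a-v}$.
Since $3a<1$, its real part at $v_0+iy$ is smaller than at $v_0$ by at least $c\min(y^2,1)$.
By dominated convergence, $\kappa\bar T/\varpi(p)$ tends to $\frac1{2\pi i}\int_{i\R}e^{(t'-t)Z^2+(u'-u)Z}\d Z=\varphi_{t'-t}(u-u')$.
\end{proof}

\end{document}
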